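\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\up}{V^{\uparrow}}
\newcommand{\dn}{V^{\downarrow}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}

\begin{document}

\title{Multi-scaling of the survival probability in the disordered contact process: proof, exact bulk distribution, and single environments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the survival probability $\Ps(t)$ of the critical one-dimensional contact process in individual random environments. The strong disorder renormalization group predicts $\Ps(t)=t^{-\delta}$, with a random exponent that has a universal limit distribution. We prove this for the contact process itself, for symmetric reproduction rates and bounded, sufficiently strong disorder. At the end of a semi-infinite lattice the limit distribution is exponential. In the {\it bulk} we obtain it in closed form. Its density diverges as $\delta^{-(\sqrt5-1)/2}$ at small $\delta$, is exactly proportional to $e^{-2\delta}$ for $\delta\ge1/2$, and has mean $1/3$. These results follow from an almost sure approximation of $\ln\Ps(t)$ by an explicit jump process, which also describes a {\it single environment}. There, the exponents sampled at doubly exponential times reproduce the ensemble distribution, whereas those sampled at linear or geometric times have no limit distribution. The largest bulk exponents grow as $\frac12\ln\ln\ln t$.
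\end{abstract}

\maketitle

\section{Introduction}

In a strongly disordered critical system, the average of a local observable comes from rare samples and says little about a given one. The {\it contact process} \cite{harris,liggett} with quenched random rates is a standard example. According to the {\it strong disorder renormalization group} (SDRG) \cite{hiv,im}, its transition in one dimension is governed, at least for strong disorder, by the infinite randomness fixed point that Fisher found in the transverse-field Ising chain \cite{fisher}. Simulations agree with this \cite{vd}. The disorder average of the probability $\Ps(t)$ that one individual has living descendants at time $t$ is then expected to decay as a power of $\ln t$.

Individual environments were considered by Juh\'asz \cite{juhasz}. He predicted multi-scaling of the kind seen earlier in spin autocorrelations \cite{ky}: the exponent $\delta=-\ln\Ps(t)/\ln t$ stays random as $t\to\infty$. For the end point of a semi-infinite lattice he solved the SDRG equations and obtained the density $e^{-\delta}$. In the bulk, the two directions of spreading are coupled, and he treated the equations numerically. He conjectured that the density behaves as $\delta^{-0.618}$ for small $\delta$ and as $e^{-2\delta}$ for large $\delta$, and estimated its mean as $0.34(1)$. He also asked whether the same distribution is seen when one environment is sampled at many times. The end-point solution was later applied to local persistence \cite{jk}, where the two sides of a bulk site decouple.

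All of this assumes that the SDRG is asymptotically exact. The rigorous works on the model \cite{bds,liggett92,klein,nv} concern survival, extinction and the speed of growth, and do not describe $\Ps(t)$ at the critical point. The decimation picture has been justified in models that come with a random potential, such as diffusion in a Brownian environment \cite{lmf,cheliotis} and the random field Ising chain \cite{cgh}. The contact process comes with no such potential, and the location of its critical point is unknown.

In this work we prove multi-scaling for the strongly disordered contact process without assuming the validity of the SDRG. We show that, in almost every environment, $-\ln\Ps(t)$ follows an explicit jump process at all large times. In the bulk this process reduces to a random walk on three states. This gives the bulk distribution in closed form, proves both conjectures of Ref.~\cite{juhasz}, and identifies the mean as $1/3$. It also answers the question about a single environment.

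Section \ref{model} defines the model and states how its long-time properties are encoded in an effective potential. Section \ref{scaling} contains the main result and the bounds that connect the potential to $\Ps(t)$. The end point is treated in section \ref{endpoint}, the bulk in section \ref{bulk}, and single environments in section \ref{single}. Section \ref{summary} is a summary. The potential is constructed in appendices \ref{fixed} and \ref{brown}, and the moments of $\delta$ are bounded in appendix \ref{moments}.

\section{Effective potential of the contact process}
\label{model}

Each site $x\in\mathbb{Z}$ is empty or occupied. An individual on $x$ dies with rate $\mu_x$. Offspring are sent across the link $(x,x+1)$ with rate $\lambda_x$ in either direction, as in Ref.~\cite{hiv}. The pairs $(\mu_x,\lambda_x)$ are independent, identically distributed, and bounded away from $0$ and $\infty$. We choose the unit of time so that
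\be
e^{-A}\le\mu_x,\lambda_x\le1,\qquad A\ge1,
\ee
and write $\sigma_0$ for the standard deviation of $\ln(\mu_x/\lambda_x)$. The model is {\it critical} if, after multiplying all $\lambda_x$ by $r$, it can survive forever for $r>1$ and dies out for $r<1$. An overbar denotes the disorder average, $\|\cdot\|_k$ the corresponding $L^k$ norm, and $[x]^+=\max(x,0)$.

We use the graphical representation \cite{liggett}, in which deaths and reproductions are Poisson marks and arrows in space-time. A {\it path} moves forward in time, may follow arrows, and avoids death marks. Reversing time and all arrows preserves the law. Two paths that exchange their spatial order must meet.

For an interval $J=[a,b]$, let $p_t(J)$ be the probability of a {\it horizontal crossing}, that is, a path from $\{a\}\times[0,t]$ to $\{b\}\times[0,t]$. By time reversal it is the same in both directions, so we write $[x,y]$ for the interval between $x$ and $y$ in either order. Let $q_t(J)$ be the probability that there is no {\it vertical crossing}, that is, no path inside $J$ from time $0$ to time $t$. The logarithmic crossing time and lifetime of $J$ are
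\be
G(J)=\inf\{s\ge0:p_{e^s}(J)\ge\tfrac12\},\qquad
F(J)=\inf\{s\ge0:q_{e^s}(J)\ge\tfrac12\}.
\ee
Both increase with $J$. Disjoint time slabs are independent, so $1-p_{kt}\le(1-p_t)^k$, and likewise for $q$. For $t\ge1$ this gives
\be
1-2^{-\lfloor te^{-G}\rfloor}\le p_t\le2te^{-G},\qquad
1-2^{-\lfloor te^{-F}\rfloor}\le q_t\le2te^{-F}.
\label{basic}
\ee

Now confine the process to an interval $J$ with at most $L$ sites, and let $S_x(t)$ be the survival probability from $x$. We call $x$ {\it $\gamma$-active} in $J$ if $S_x(e^\gamma)\ge1/(2L)$. By the union bound, every subinterval with $F>\gamma$ contains such a site. For $u'\le u$, some site is occupied at time $u'/2$ with probability at least $S_x(u)/L$. Time reversal gives the same probability for the way back, so
\be
\Prob[(x,0)\to(x,u')]\ge[S_x(u)/L]^2,\qquad u'\le u.
\label{return}
\ee
Let $h_t(x,y)$ be the probability that the process started from $x$ reaches $y$ by time $t$. Then, for all $u,t>0$,
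\be
h_t(x,y)\ge\left[\frac{S_x(u)}{L}\right]^2\frac{p_t([x,y])}{\lceil t/u\rceil}.
\label{hit}
\ee
Indeed, by time translation, the last factor is a lower bound on the probability of a crossing that starts during $[0,u]$. The latest such starting time is found by exploring backward in time. The marks before it are therefore independent of the exploration, and Eq.~(\ref{return}) applies to them.

For a function $V$, denote its largest rise and largest fall on $J$ by
\be
\up(J)=\max_{x\le y\in J}[V(y)-V(x)],\qquad \dn(J)=\max_{x\le y\in J}[V(x)-V(y)].
\ee
A real point $x$ will stand for the site $\lfloor x\rfloor$. The following statement is proved in appendices \ref{fixed} and \ref{brown}.

\medskip\noindent{\bf Proposition 1.} {\it There are constants $v$ and $\sigma\ge0$, and a two-sided standard Brownian motion $B$ coupled to the environment, such that $V(x)=vx+\sigma B(x)$ satisfies
\be
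\Big\|\sup_{J\subset[-L,L]}\big(|G(J)-\up(J)|+|F(J)-\dn(J)|\big)\Big\|_k=O(L^{0.489})
\label{potential}
\ee
for every $k$. At the critical point $v=0$. Moreover, $|\sigma-\sigma_0|\le c_*A^{0.996}$ with an absolute constant $c_*$.}
\medskip

By the Borel--Cantelli lemma, the supremum in Eq.~(\ref{potential}) is almost surely below $L^{0.49}$ for all large $L$. We call the disorder {\it strong} if
\be
\sigma_0>c_*A^{0.996},
\label{strong}
\ee
which ensures $\sigma>0$. For example, take $\mu_x=1$ and $\lambda_x=re^{-au_x}$, where $u_x$ has any nondegenerate distribution on $[0,1]$. The homogeneous critical rate lies in $[1,2]$ \cite{liggett}, so the critical $r$ lies in $[1,2e^a]$. After rescaling time we may take $A=a+1$, while $\sigma_0$ is proportional to $a$. Thus Eq.~(\ref{strong}) holds for all sufficiently large, finite $a$.

\section{Scaling of the survival probability}
\label{scaling}

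\subsection{Main result}

Let $\Ps(t)$ be the survival probability from site $0$, either on $\{0,1,2,\dots\}$ (subscript $1$) or on $\mathbb{Z}$ (subscript $b$). By time reversal it is also the density on site $0$ when the lattice starts full. We put
\be
\Gamma=\ln t,\qquad K(\Gamma)=-\ln\Ps(t),\qquad\delta(t)=K(\Gamma)/\Gamma,\qquad\beta=\frac{3-\sqrt5}{2}.
\ee

\medskip\noindent{\bf Theorem.} {\it Let the model be critical with $\sigma>0$, as is the case for strong disorder. Let $\K$ be the nondecreasing step function $\K_1$ or $\K_b$ constructed from $V$ in Eq.~(\ref{K1}) or (\ref{Kb}). Almost surely, for all large $\Gamma$,
\be
\K(\Gamma-\Gamma^{0.99})-\Gamma^{0.99}\le K(\Gamma)\le\K(\Gamma+\Gamma^{0.99})+\Gamma^{0.99}.
\label{main}
\ee
The process $\K(\Gamma)/\Gamma$ is stationary in $\ln\Gamma$. The exponent $\delta(t)$ converges to its marginal, in distribution and with all moments. The limit densities are $\tilde f_1(\delta)=e^{-\delta}$ and
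\be
\tilde f_b(\delta)=2(1-2\delta)\,w(2\delta)+2e^{-2\delta}\int_0^{2\delta}ye^yw(y)\,dy,
\label{fb}
\ee
where $w(y)=0$ for $y>1$, and
\be
w(y)=\frac{2\sin\pi\beta}{\pi}\,y^{\beta-1}\,{}_2F_1(\beta-2,\beta;1;1-y),\qquad0<y\le1.
\label{w}
\ee}

Convergence in distribution follows from Eq.~(\ref{main}) and stationarity, and appendix \ref{moments} extends it to moments. It remains to prove Eq.~(\ref{main}) and to find the marginals. In the rest of the main text, $v=0$ and $\sigma>0$.

\subsection{Decimation of the potential}
\label{decimation}

A point $x$ is a $\Gamma$-minimum if, on both sides of it, $V$ rises to $V(x)+\Gamma$ before falling below $V(x)$. The $\Gamma$-maxima are defined similarly. These extrema cut the line into alternately ascending and descending {\it slopes}. The one containing $0$ is the {\it central} slope. The height of a slope minus $\Gamma$ is its {\it excess}. As $\Gamma$ grows, a slope whose excess reaches zero is {\it decimated}: it merges with its two neighbors into a slope whose excess is the sum of theirs \cite{lmf}. We take all quantities right-continuous in $\Gamma$.

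We use the theorem of Neveu and Pitman \cite{np}; see also Ref.~\cite{cheliotis}. For fixed $\Gamma$ the slopes are independent, apart from their alternating signs. All but the central one have exponentially distributed excess with mean $\Gamma$, and the lengths in units of $\Gamma^2$ have exponential tails. On the half-line, let $b_\Gamma$ be the location of the maximum of $V$ before its first fall by $\Gamma$. Then $V(b_\Gamma)$ is exponential with mean $\Gamma$. The slopes to the right of $b_\Gamma$ have the above distribution and are independent of the piece $[0,b_\Gamma]$, which takes the place of the central slope.

The history of the central slope is determined by $V$ on that slope. Given this history, each of the other slopes is therefore decimated at rate $1/\Gamma$, and the excesses absorbed by the central slope are independent exponential variables with mean $\Gamma$. On the full line, the central slope itself is decimated at mean rate $1/3$ per unit of $\ln\Gamma$ \cite{lmf,cheliotis}. The maps $V(x)\to V(c^2x)/c$, $c>1$, preserve the law of $V$ and are mixing. Hence the rescaled decimation process is stationary and mixing in $\ln\Gamma$.

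Set
\be
L=\Gamma^{2.001},\qquad\epsilon=\Gamma^{0.981}\ge L^{0.49}.
\ee
Almost surely, for large $\Gamma$, the central slope and its neighbors lie in $[-L,L]$ at all scales up to $\Gamma$. This follows from the Borel--Cantelli lemma along $\Gamma=2^n$. By the ergodic theorem, they change $O(\ln\Gamma)$ times between the scales $1$ and $\Gamma$. An error $O(\epsilon)$ per change is therefore allowed in Eq.~(\ref{main}).

We also need a geometric fact that is immediate from the definition. At scale $\gamma$, two points $z,y$ of one descending slope have $\up([z,y])\le\gamma$. If they lie in consecutive descending slopes, $\up([z,y])-\gamma$ is the excess of the ascending slope between them.

\subsection{Bounds on access probabilities}

In this subsection all points lie in $[-L,L]$, where $F$ and $G$ differ from $\dn$ and $\up$ by at most $\epsilon$.

Let $h=h_\infty$. The strong Markov property and monotonicity give $h(x,y)\ge h(x,z)h(z,y)$ and $\Ps(t)\ge h(0,z)S_z(t)$. Every interval with $\dn\ge\gamma$ contains a site $z$, called a {\it $\gamma$-anchor}, such that
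\be
S_z(e^{\gamma-2\epsilon})\ge e^{-\epsilon},\qquad
-\ln h(z,y)\le\big[\up([z,y])-\gamma\big]^++O(\epsilon)\quad\text{for all }y.
\label{lower}
\ee
For $\gamma\ge2\epsilon$, take a $(\gamma-2\epsilon)$-active site and use Eq.~(\ref{hit}) with $u=e^{\gamma-2\epsilon}$ and $t=e^{G([z,y])}$. For $\gamma<2\epsilon$ any site will do, since $S_z(1)\ge1/e$.

For the opposite bound, let $0\in J\subset J'$, with $\dn(J)=\gamma$ and $\dn(J')=\gamma'$. For an end $z$ of $J$, let $\pi(J,z)$ be the probability of reaching $z$ from $0$ by time $e^{\gamma+2\epsilon}$. On the half-line only right ends are counted. With $\eta=2^{-\lfloor e^\epsilon\rfloor}$, we have
\begin{align}
\Ps(e^{\gamma+2\epsilon})&\le\sum_z\pi(J,z)+\eta,\label{upper1}\\
\pi(J',y)&\le\sum_z\pi(J,z)\,e^{-[\up([z,y])-\gamma']^++O(\epsilon)}+\eta.\label{upper2}
\end{align}
Indeed, by Eq.~(\ref{basic}), $J$ has a vertical crossing up to time $e^{\gamma+2\epsilon}$ with probability at most $\eta$. Otherwise, a path that survives that long, or that reaches $y$, visits an end $z$ before that time. In the second case, $[z,y]$ is crossed horizontally within a time $e^{\gamma'+2\epsilon}$ after $z$ is first occupied. The strong Markov property and Eq.~(\ref{basic}) give Eq.~(\ref{upper2}). All other terms met below are at least $e^{-\Gamma^2}$, so $\eta$ can be dropped.

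\section{Survival probability at the end point}
\label{endpoint}

On the half-line the limit process is
\be
\K_1(\Gamma)=V(b_\Gamma).
\label{K1}
\ee
It jumps whenever the first descending slope is decimated, by the excess of the next slope. The jumps thus occur at rate $1/\Gamma$ and are exponential with mean $\Gamma$. By section \ref{decimation}, $\K_1(\Gamma)/\Gamma$ has the density $e^{-\delta}$.

To bound $\Ps_1$ from below, we claim that $-\ln h(0,y)\le\K_1(\gamma)$ for every $y$ in the first descending slope at scale $\gamma\le\Gamma$, up to an error $O(\epsilon)$ per change of that slope. At $\gamma=1$ the left side is bounded independently of $\Gamma$. Just before a change at scale $\gamma$, choose a $\gamma$-anchor in the slope and apply Eq.~(\ref{lower}). If the slope grows, all its points are reached at no further cost. If it is decimated, the points of the next descending slope are reached at a cost equal to the intervening excess, which is the jump of $\K_1$. This proves the claim. Taking $y$ to be a $\Gamma$-anchor gives
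\be
K(\Gamma-2\epsilon)\le\K(\Gamma)+O(\epsilon\ln\Gamma).
\label{half1}
\ee

To bound $\Ps_1$ from above, let $x_0<x_1<\dots$ be the values of $b_\gamma$ for $1\le\gamma\le\Gamma$, and let $J_n=[0,x_n]$. The value $x_n$ appears at the scale $\gamma_n=\dn(J_n)$, and
\be
\up([x_n,x_{n+1}])-\gamma_{n+1}=V(x_{n+1})-V(x_n).
\ee
Iterating Eq.~(\ref{upper2}) and then using Eq.~(\ref{upper1}), we find
\be
K(\Gamma+2\epsilon)\ge\K(\Gamma)-O(\epsilon\ln\Gamma).
\label{half2}
\ee
Since $K$ is nondecreasing, Eqs.~(\ref{half1}) and (\ref{half2}) imply Eq.~(\ref{main}).

\section{Survival probability in the bulk}
\label{bulk}

\subsection{The limit process}

In the bulk, the activity can reach a long-lived region on either side, directly or by way of the other side. The SDRG recursions for the two access probabilities were given in Ref.~\cite{juhasz}. The obstacle to solving them is that both become correlated with the link between the two regions. We remove it by a change of variables.

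Split the excess of the central slope into two nonnegative {\it shares}, $\zeta=\zeta_L+\zeta_R$, according to three rules.
\begin{enumerate}
\item When the central slope is decimated, $\zeta_L$ and $\zeta_R$ are reset to the excesses of its left and right neighbors.
\item When the left (right) neighbor is decimated, the absorbed excess is added to $\zeta_L$ ($\zeta_R$).
\item In between, each share decreases at speed $1/2$ if both are positive. If one is zero, the other decreases at speed $1$.
\end{enumerate}
The last rule is the service discipline of two coupled processors in queueing theory \cite{fi}. By stationarity and ergodicity, the resets accumulate at $\Gamma=0$, so the shares are defined for all $\Gamma>0$.

Put $Z=0$ if one share vanishes. Otherwise put $Z=+$ if the central slope ascends and $Z=-$ if it descends. We define
\be
\Theta(\Gamma)=\frac12\int_0^\Gamma{\bf 1}\{Z(\gamma)=+\}\,d\gamma,\qquad
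\K_b=\Theta+\min(\zeta_L,\zeta_R)\,{\bf 1}\{Z=+\}.
\label{Kb}
\ee
While the central slope ascends, we also write $K_L=\Theta+\zeta_L$ and $K_R=\Theta+\zeta_R$, so that $\K_b=\min(K_L,K_R)$. These will be the costs of reaching the two neighbors.

Suppose an ascending central slope does not change between the scales $\gamma$ and $\gamma'$. Both $K_L$ and $K_R$ are constant until the smaller share vanishes. Afterwards the smaller one stays constant and the larger one exceeds it by $\zeta$. Hence
\be
K_L(\gamma')=\min\{K_L(\gamma),K_R(\gamma)+\zeta(\gamma')\},
\label{flow}
\ee
and the same holds with left and right interchanged. In particular, $\K_b$ changes only when a new ascending central slope is formed.

\subsection{Comparison with the contact process}

For the lower bound on $\Ps_b$ we prove the following claim, with an error $O(\epsilon)$ per change of the central slope or a neighbor. If the central slope ascends, then $-\ln h(0,y)$ is at most $K_L$ on its left neighbor and at most $K_R$ on its right neighbor. If it descends, then $-\ln h(0,y)\le\Theta$ on the central slope.

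At scale $1$ this holds as before. Let $\gamma$ be the scale of the next change, and choose $\gamma$-anchors in the descending slopes concerned, just before the change. If the central slope ascends, passing from one anchor to the other costs $\zeta$, by Eq.~(\ref{lower}). By Eq.~(\ref{flow}), the two anchors are then reached at the current costs $K_L$ and $K_R$.

If the slope of an anchor is not decimated, the descending slope containing that anchor after the change is reached at no further cost. This includes the decimation of an ascending central slope, at which $K_L=K_R=\Theta$. If the slope of an anchor is decimated, the next descending slope outward (on each side, if the anchor was central) is reached at the cost of the intervening excess. By rules 1 and 2, this is exactly the amount entered in the corresponding share. The claim follows, and a $\Gamma$-anchor gives Eq.~(\ref{half1}).

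For the upper bound, let $J_0\subset J_1\subset\dots$ be the successive ascending central slopes, where $J_0$ is the last one formed before scale $1$. The slope $J_n$ is formed at the scale $\gamma_n=\dn(J_n)$. Write $K_z$ for $K_L$ or $K_R$ according to the side of an end $z$. For all ends $z$ of $J_n$ and $y$ of $J_{n+1}$,
\be
K_y(\gamma_{n+1})\le K_z(\gamma_n)+\big[\up([z,y])-\gamma_{n+1}\big]^+.
\label{step}
\ee
Up to reflection there are two cases to check.

In the first, the left neighbor of $J_n$ is decimated. Let $\zeta$ be the excess of $J_n$ at that scale and $\zeta'$ the absorbed excess. For the left end $y$, the bracket equals $\zeta'$ if $z$ is the left end and $\zeta+\zeta'$ if $z$ is the right end. For the right end $y$, it equals $\zeta$ and $0$, respectively. Equation (\ref{step}) then follows from Eq.~(\ref{flow}) and rule 2.

In the second, $J_n$ itself is decimated, and $J_{n+1}$ is formed at the next decimation of the central slope. Then $\Theta(\gamma_{n+1})=\min_zK_z(\gamma_n)$. The interval $[z,y]$ contains the ascending slope whose excess becomes the share on the side of $y$, so Eq.~(\ref{step}) follows from rule 1.

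By Eqs.~(\ref{upper2}) and (\ref{step}), $-\ln\pi(J_n,z)\ge K_z(\gamma_n)-O[(n+1)\epsilon]$. For $\gamma_n\le\Gamma<\gamma_{n+1}$ we have $\K_b(\Gamma)=\min_zK_z(\gamma_n)$. Equation (\ref{upper1}) therefore gives Eq.~(\ref{half2}), and Eq.~(\ref{main}) is proved in the bulk.

\subsection{The limit distribution}
\label{law}

Consider a positive share that decreases at speed $c$ and receives, at rate $1/\Gamma$, increments with density $e_\Gamma(x)=\Gamma^{-1}e^{-x/\Gamma}$. Until it hits zero, its density obeys
\be
\partial_\Gamma\rho=c\,\partial_x\rho+\Gamma^{-1}(\rho*e_\Gamma-\rho).
\ee
We have $\partial_\Gamma e_\Gamma=\Gamma^{-1}(e_\Gamma*e_\Gamma-e_\Gamma)$ and $\partial_xe_\Gamma=-e_\Gamma/\Gamma$. The solution starting from $e_{\Gamma_0}$ is thus $(\Gamma_0/\Gamma)^ce_\Gamma$. An exponential share hits zero at rate $c/\Gamma$, and, conditioned on not having done so, it has the density $e_\Gamma$.

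After a reset the shares are independent and exponential. They evolve independently, with $c=1/2$, until one of them hits zero. The other then has the density $e_\Gamma$ and continues with $c=1$. Next, either it hits zero and causes a reset, or the empty share receives a fresh exponential increment. Each of these happens at rate $1/\Gamma$. Both restore two independent exponential shares, and only the first reverses the orientation of the central slope.

By induction, given the history of $Z$, the positive shares are always independent and exponential with mean $\Gamma$. In the variable $\ln\Gamma$, the process $Z$ is the stationary random walk
\be
-\ \rightleftharpoons\ 0\ \rightleftharpoons\ +
\label{walk}
\ee
with all four rates equal to $1$. This is a reduction of the type studied by Rogers and Pitman \cite{rp}. As a check, each state has probability $1/3$, so $\zeta/\Gamma$ has the known density $(1+2x)e^{-x}/3$ \cite{lmf,cheliotis}.

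Let $Y=2\Theta/\Gamma\in[0,1]$. Equation (\ref{Kb}) gives, in distribution,
\be
\delta=\K_b/\Gamma=\tfrac12\big(Y+\xi\,{\bf 1}\{Z=+\}\big),
\label{repr}
\ee
where $\xi$ is a standard exponential variable independent of $(Y,Z)$. Since $dY/d\ln\Gamma={\bf 1}\{Z=+\}-Y$, the stationary moments $y_n^i=\overline{Y^n{\bf 1}\{Z=i\}}$ satisfy
\be
(n+1)y_n^-=y_n^0,\qquad(n+2)y_n^0=y_n^++y_n^-,\qquad(n+1)y_n^+=y_n^0+ny_{n-1}^+.
\ee
The sum of these equations is $\overline{Y^n}=y_{n-1}^+$ for $n\ge1$. As $Y$ is bounded, this means
\be
\Prob(Z=+\mid Y)=Y.
\label{cond}
\ee
The first two equations give $y_n^-:y_n^0:y_n^+=1:(n+1):(n^2+3n+1)$. Therefore
\be
\overline{Y^{n+1}}=\frac{(n+\beta)(n+3-\beta)}{(n+1)(n+3)}\,\overline{Y^n}.
\label{mom}
\ee
These are the moments of $w$ in Eq.~(\ref{w}). To see this, write $\Gamma_{\rm E}$ for Euler's function. Termwise integration and Gauss's summation formula give
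\be
\int_0^1y^{n+\beta-1}\,{}_2F_1(\beta-2,\beta;1;1-y)\,dy=\frac{\Gamma_{\rm E}(n+\beta)\,\Gamma_{\rm E}(n+3-\beta)}{n!\,(n+2)!}.
\ee
For $n=0$ this equals $\pi/(2\sin\pi\beta)$, because $(2-\beta)(1-\beta)=1$. Thus $Y$ has the density $w$, and Eqs.~(\ref{repr}) and (\ref{cond}) yield Eq.~(\ref{fb}). This completes the proof of the theorem.

The two conjectures of Ref.~\cite{juhasz} follow, together with their amplitudes:
\begin{align}
\tilde f_b(\delta)&\simeq\frac{2^{1+\beta}\sin\pi\beta}{\pi}\,\frac{\Gamma_{\rm E}(\sqrt5)}{\Gamma_{\rm E}(1-\beta)^2}\;\delta^{\beta-1},&&\delta\to0,\label{small}\\
\tilde f_b(\delta)&=\tfrac23\,{}_2F_2(1+\beta,4-\beta;2,4;1)\;e^{-2\delta},&&\delta\ge\tfrac12.\label{large}
\end{align}
The second relation is exact, and its prefactor is $2\overline{Ye^Y}\approx1.286$. From $\overline{Y}=1/3$ and $\overline{Y^2}=5/24$, the limit distribution has mean $1/3$ and variance $61/288$. The typical survival probabilities are therefore
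\be
\exp\overline{\ln\Ps_b(t)}=t^{-1/3+o(1)},\qquad\exp\overline{\ln\Ps_1(t)}=t^{-1+o(1)}.
\ee
The bulk exponent agrees with the numerical estimate $0.34(1)$ of Ref.~\cite{juhasz}.

\section{Decay exponents in a single environment}
\label{single}

We now fix the environment. Under the assumptions of the theorem, every statement in this section holds almost surely.

First, take $t_n=\exp(c^n)$ with a fixed $c>1$. Then
\be
\lim_{N\to\infty}\frac1N\,\#\{n\le N:\delta(t_n)\le x\}=\int_0^x\tilde f(\delta)\,d\delta.
\label{ergodic}
\ee
Indeed, for any $\rho>1$ and large $n$, Eq.~(\ref{main}) places $\delta(t_n)$ between $\K(c^n/\rho)/c^n-o(1)$ and $\K(\rho c^n)/c^n+o(1)$. The main terms form stationary, mixing sequences. Birkhoff's theorem applies to them, and $\rho\to1$ gives Eq.~(\ref{ergodic}).

Second, the extreme values of the exponent obey
\begin{align}
\limsup_{t\to\infty}\frac{\delta_1(t)}{\ln\ln\ln t}&=1,&
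\limsup_{t\to\infty}\frac{\delta_b(t)}{\ln\ln\ln t}&=\frac12,\label{limsup}\\
\liminf_{t\to\infty}\frac{\ln\delta_1(t)}{\ln\ln\ln t}&=-1,&
\liminf_{t\to\infty}\frac{\ln\delta_b(t)}{\ln\ln\ln t}&=-\frac1\beta=-\frac{3+\sqrt5}{2}.\label{liminf}
\end{align}
By Eq.~(\ref{main}), it suffices to prove these for $\K(\Gamma)/\Gamma$. Its tails are given by $\tilde f_1$ and by Eqs.~(\ref{small}) and (\ref{large}). The first Borel--Cantelli lemma along $\Gamma=c^n$, the monotonicity of $\K$, and the limit $c\to1$ show that the stated values are not passed.

That they are attained follows from the second Borel--Cantelli lemma. Consider the $n$th jump of $\K_1$, or the jump of $\K_b$ at the $n$th reset to an ascending slope, counted from scale $1$. It occurs at $\ln\Gamma$ of order $n$. Divided by $\Gamma$, these jumps are independent and exponential, with mean $1$ and $1/2$, respectively. This proves Eq.~(\ref{limsup}).

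The periods that the walk (\ref{walk}) spends away from $+$ are also independent. The generator restricted to $\{-,0\}$ has largest eigenvalue $-\beta$, so such a period exceeds $u$ with probability of order $e^{-\beta u}$. Hence the $n$th period exceeds $(\ln n)/\beta$ infinitely often, and at its end $\K_b/\Gamma=Y/2\le n^{-1/\beta}$. At the end point, the $n$th interval between jumps exceeds $\ln n$ infinitely often. At its end $\K_1/\Gamma=O(n^{-1}\ln n)$, by Eq.~(\ref{limsup}). This proves Eq.~(\ref{liminf}).

Third, for $t_n=n$ or $t_n=2^n$, the empirical distribution of $\delta(t_n)$ has no limit. Since $K$ is nondecreasing, $\delta(t_n)\le(N/n)\,\delta(t_N)$ for $3\le n\le N$. By Eq.~(\ref{liminf}), the empirical distribution concentrates at zero along a subsequence. Likewise $\delta(t_n)\ge\delta(t_N)/2$ for $N\le n\le2N$. By Eq.~(\ref{limsup}), at least half of the mass escapes to infinity along another subsequence.

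The answer to the question of Ref.~\cite{juhasz} thus depends on the sampling times. It is positive for times equally spaced in $\ln\ln t$, and negative for times equally spaced in $t$ or in $\ln t$.

\section{Summary and outlook}
\label{summary}

We have proved that the survival probability of the critical, strongly disordered contact process in one dimension shows multi-scaling with universal distributions. The proof gives an almost sure approximation at all large times, so it covers single environments as well as the ensemble. In the bulk, dividing the excess of the central slope into two shares reduces the problem to a three-state random walk and yields the scaling function in closed form.

The strength of the disorder enters only through the condition $\sigma>0$. We have not evaluated the constant $c_*$, and we have not shown that $\sigma>0$ for weak disorder, as is suggested by Refs.~\cite{vd,hoyos}. A proof of this one inequality would extend all our results to that case. The symmetry of the reproduction rates is used through time reversal, and the ordering of paths is special to one dimension. Non-symmetric rates and higher dimensions remain open.

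\appendix

\section{Approximate additivity in a fixed environment}
\label{fixed}

In this appendix the environment is arbitrary, with rates in $[e^{-A},1]$. All intervals lie in an interval $\Lambda$ of at most $L$ sites, and this $L$ is used in the definition of active sites. All constants are absolute. We set $Q=10AL^2$ and $\ell=\ln Q$, and call a probability {\it negligible} if it is at most $e^{-Q^2}$. For $s\ge0$ let
\be
U_s=-\ln p_{e^s},\qquad D_s=-\ln q_{e^s},\qquad W_s=U_s-D_s.
\ee
The quantity $W_s$ will provide the increments of the potential. The idea is that $U_s$ decreases with $s$ at a rate equal to the number of barriers, and $D_s$ at a rate equal to the number of long-lived clusters. These alternate, so $W_s$ changes slowly.

Let $m_J(\gamma)$ be the largest size of a set of $\gamma$-active sites of $J$ in which $G([x,y])>\gamma$ for all $x\ne y$. It is nonincreasing in $\gamma$, and $m_J\le m_\Lambda$.

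\medskip\noindent{\bf Proposition 2.} {\it Let $\gamma_0\ge0$, $N\ge m_\Lambda(\gamma_0)+1$, and $\mathcal{E}=c_0N^4\ell$ with $c_0$ large enough. For $s,s'\ge\gamma_0+\mathcal{E}$, every interval $J$, and every disjoint interval $I$ adjacent to it,
\begin{gather}
|W_s(J)-W_{s'}(J)|\le|s-s'|+\mathcal{E},\label{lip}\\
W_s(I\cup J)=W_s(I)+W_s(J)+O(s+A),\label{add}\\
G(J)=\max_{J'\subset J}W_s(J')+O(s+A),\qquad F(J)=\max_{J'\subset J}[-W_s(J')]+O(s+A).\label{FG}
\end{gather}}

\subsection{Elementary bounds}

Let $J$ have $n$ sites. A horizontal crossing needs an arrow on every link. It is ensured by arrows in consecutive time slots of length $1/n$, with no death in $[0,1]$. Extinction needs a death on every site, and is ensured by such deaths and no arrows in $[0,1]$. Thus
\be
-ns\le U_s-\sum_{\rm links}\ln\frac1{\lambda_x}\le n(\ln n+2),\qquad
-ns\le D_s-\sum_{\rm sites}\ln\frac1{\mu_x}\le3n.
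\label{bare}
\ee
By Eq.~(\ref{basic}),
\be
U_s\ge[G-s]^+-1,\qquad D_s\ge[F-s]^+-1.
\label{UD}
\ee
In particular $U_s,D_s,F,G\le5AnL\le Q/2$.

Next, for $t\ge1$, $a\le b\le c$, $I=[a,b]$ and $J=[b+1,c]$,
\begin{align}
p_t([a,c])&\le p_t([a,b])\,p_t([b,c])\le O(t^2)\,p_{4t}([a,c]),\label{gluep}\\
q_t(I\cup J)&\le q_t(I)\,q_t(J)\le O(t^2)\,q_{4t}(I\cup J).\label{glueq}
\end{align}
The left inequalities express independence. For the right one in Eq.~(\ref{gluep}), confine the arrival at $b$ and the departure from $b$ to their most likely unit time intervals. Each restriction costs a factor at most $2t$. Shift the two events so that these intervals are consecutive, and forbid deaths at $b$ during them.

For Eq.~(\ref{glueq}), suppose the process in $I$, started full, dies by time $t$. Let $\tau$ be the time at which $b$ is vacated for the last time, and define $\tau'$ in the same way for $b+1$ in $J$. Confine $\tau$ and $\tau'$ to their most likely unit intervals. Shift the two events so that these intervals coincide, and forbid arrows between $b$ and $b+1$ during that interval. A vertical crossing of $I\cup J$ then stays on one side during it, say in $I$. If the crossing last entered $I$ after the process in $I$ started, it must meet the path that occupies $b$ until $\tau$. In any case it belongs to the process in $I$ at time $\tau$. It can then never return to $b$, and it dies with that process. So there is no vertical crossing.

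Finally, let $z$ be $\gamma$-active in $J$, and let $z\in I\subset J$. Suppose that a path from $z$ in $J$ can leave $I$ only by crossing one of at most two intervals with $G\ge g$. Then
\be
F(I)\ge\min(\gamma,g)-O(\ell).
\label{trap}
\ee
To see this, put $t=e^{\min(\gamma,g)}/(16L)$. The claim is trivial if $t<1$. Otherwise the process from $z$ survives inside $I$ up to $t$ with probability at least $1/(2L)-4te^{-g}\ge1/(4L)$, and Eq.~(\ref{basic}) applies.

\subsection{One barrier or one cluster}

For $t\le T$, the intervals $[kt/2,kt/2+t]$ with $0\le k\le2T/t$ will be called {\it windows}. There are at most $3T/t$ of them.

\medskip\noindent{\bf Lemma 1.} {\it Let $t=e^s$ with $s\ge\gamma+c\ell$, where $c$ is large enough.

(a) If the interior of $J$ has $F\le\gamma$, then $U_s(J)=[G(J)-s]^++O(1)$.

(b) Suppose $G([x,y])\le\gamma$ for all $\gamma$-active sites $x,y$ of $J$, and let $t\le T\le e^Q$. Outside a negligible event, if $J$ has no vertical crossing during $[0,T]$, then it has none during some window. Consequently $D_s(J)=[F(J)-s]^++O(1)$.}
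\medskip

{\it Proof.} The lower bounds are Eq.~(\ref{UD}).

(a) We may assume $t<T=e^{G(J)}$. A horizontal crossing contains a piece that runs from one end to the other through the interior. If this piece lasts at most $t/2$, it lies in a window. Otherwise it crosses the interior vertically during some period $[kt/4,(k+1)t/4]$, which is negligible by Eq.~(\ref{basic}). Hence $\frac12\le(3T/t)p_t+e^{-Q^2}$.

(b) If $F(J)\le\gamma$, a vertical crossing during the first window is itself negligible. Otherwise put $u=e^\gamma$ and start the process full. There are sites $x$ and $y$ such that, at time $u$, the leftmost individual is on $x$ with probability at least $1/(2L)$, and likewise the rightmost on $y$. By time reversal both sites are $\gamma$-active. Consider three independent events:
\begin{itemize}
\item $x$ is the leftmost site at time $u$ that is reached from time $0$;
\item $(x,u)\to(y,2u)$;
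\item $y$ is the rightmost site at time $2u$ from which time $3u$ is reached.
\end{itemize}
By Eqs.~(\ref{return}) and (\ref{hit}), their intersection has probability at least $Q^{-O(1)}$. On this intersection, the middle path starts weakly to the left of every vertical crossing of $[0,3u]$ and ends weakly to its right. Given two disjoint vertical crossings, it therefore leads from the left one to the right one.

The overlap of two consecutive windows contains of order $Q^c$ or more disjoint periods of length $3u$. Outside a negligible event, every overlap has a period with the above event and a period with its mirror image. Vertical crossings of consecutive windows can then always be joined. This proves the first assertion. With $T=e^{F(J)}>t$ it gives $\frac12\le(3T/t)q_t+e^{-Q^2}$. $\square$

\subsection{Several barriers and clusters}

Fix $J=[a,b]$. Suppose $m_J(\gamma)=m_J(\gamma')=m$ and $\gamma'\ge\gamma+2c_1\ell$, with $c_1$ large. Let $z_1<\dots<z_m$ realize $m_J(\gamma')$. This set is also maximal at scale $\gamma$, so every $\gamma$-active site $x$ has $G([x,z_j])\le\gamma$ for some $j$. By Eq.~(\ref{hit}), $x$ reaches $z_j$ with probability at least $Q^{-O(1)}$. Hence $S_x(e^{\gamma'})\ge Q^{-O(1)}$.

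Let $x_0\le\dots\le x_k$, where $x_1,\dots,x_{k-1}$ are $\gamma$-active. The strong Markov property gives $p_{kt}([x_0,x_k])\ge p_t([x_0,x_1])\prod_{i\ge1}h_t(x_i,x_{i+1})$. With Eq.~(\ref{hit}) we obtain
\be
U_{s+\ln k}([x_0,x_k])\le\sum_iU_s([x_i,x_{i+1}])+O(k\ell),\qquad s\le\gamma'.
\label{chain}
\ee
By Eq.~(\ref{UD}), joining two or three pieces with $G\le s\le\gamma'$ at active sites gives an interval with $G\le s+O(\ell)$.

Define the {\it cluster} $\sC_j$ as the smallest interval containing all $\gamma$-active $x$ with $G([x,z_j])\le\gamma$. Then $G(\sC_j)\le\gamma+O(\ell)$. The clusters are disjoint, because $G([z_j,z_{j+1}])>\gamma'$. The inner {\it barriers} are $\sB_j=[\max\sC_j,\min\sC_{j+1}]$ for $0<j<m$. The outer ones are $\sB_0=[a,\min\sC_1]$ and $\sB_m=[\max\sC_m,b]$, with $\sB_0=J$ if $m=0$. The interior of a barrier has no active site, so it has $F\le\gamma$.

Let $\sI_j$ be the largest subinterval of $J$ that contains $\sC_j$ and meets no other cluster. Put $g_j=G(\sB_j)$ and $f_j=F(\sI_j)$. Joining three pieces between $z_j$ and $z_{j+1}$, and then using Eq.~(\ref{trap}), gives
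\be
g_j\ge\gamma'-O(\ell)\quad(0<j<m),\qquad f_j\ge\gamma'-O(\ell)\quad(1\le j\le m).
\label{inner}
\ee
We call these the inner heights. The constants so far do not depend on $c_1$.

\medskip\noindent{\bf Lemma 2.} {\it Let $\gamma+c_1\ell\le s\le\gamma'-c_1\ell$. Let each of $x\le y$ be $\gamma$-active or an end of $J$, and let $J'$ be any subinterval of $J$. Up to errors $O[(m+1)\ell]$,
\be
U_s([x,y])=\sum_{\sB_j\subset[x,y]}[g_j-s]^+,\qquad
D_s(J')=\sum_j[F(\sI_j\cap J')-s]^+.
\label{sums}
\ee
With ``$\ge$'' in place of equality, both relations hold for all $s\ge\gamma+c_1\ell$.}
\medskip

{\it Proof.} The lower bound on $U_s$ follows from Eqs.~(\ref{gluep}) and (\ref{UD}). For the upper bound, cut $[x,y]$ into $k\le2m+1$ barriers and pieces of clusters. Apply Eq.~(\ref{chain}) at the scale $s-\ln k$, and use Lemma 1(a) for the barriers.

For $D_s$ the case $m=0$ is trivial. Otherwise write $\sI_j'=\sI_j\cap J'$. Its active sites lie in $\sC_j$, so Lemma 1(b) applies to it, with $\gamma+O(\ell)$ in place of $\gamma$. A path that crosses no inner barrier stays in one $\sI_j$. By Eqs.~(\ref{basic}) and (\ref{inner}), with probability at least $1/2$ no inner barrier is crossed during $[0,e^s]$. The Harris--FKG inequality gives $q_{e^s}(J')\ge\frac12\prod_jq_{e^s}(\sI_j')$, which is the upper bound on $D_s$.

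For the lower bound we must decouple the overlapping intervals $\sI_j'$. Put $T=e^s$ and $t=e^{\gamma+c_1\ell}$, and keep only the indices $j$ with $F(\sI_j')>s$. By Lemma 1(b), apart from $m$ negligible events, extinction in $J'$ by time $T$ implies that each $\sI_j'$ has no vertical crossing during some window $[u_j,u_j+t]$. Fix these windows. The following events $E_j$ then occur:
\begin{itemize}
\item for odd $j$, no path in $\sI_j'$ leads from $\sC_j\times[u_j-t,u_j]$ to time $u_j+t$;
\item for even $j$, no path in $\sI_j'$ leads from time $u_j$ to $\sC_j\times[u_j+t,u_j+2t]$.
\end{itemize}
A vertical crossing of $\sI_j'\setminus\sC_j$ lasting a time $t$ is negligible. Hence
\be
\Prob(E_j)\le q_{2t}(\sI_j')+e^{-Q^2}\le5t\,e^{-F(\sI_j')}.
\ee
Events with indices of equal parity are independent. Let $E_{\rm o}$ and $E_{\rm e}$ be the intersections over odd and even $j$. Let $\mathcal{S}$ be the union of the above sources for odd $j$, and $\mathcal{T}$ the union of the targets for even $j$. Restrict all paths to the times in $\bigcup_j[u_j-t,u_j+2t]$, and let $R$ be the event that no path leads from $\mathcal{S}$ to $\mathcal{T}$. Such a path would cross an inner barrier, so Eqs.~(\ref{basic}) and (\ref{inner}) give $\Prob(R)\ge1/2$.

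We use a theorem of van den Berg, H\"aggstr\"om and Kahn (Theorem 1.3 of Ref.~\cite{bhk}, in the directed form of its section 3). For independent bond percolation on a finite directed graph, conditioned on there being no open path from $\mathcal{S}$ to $\mathcal{T}$, increasing functions of $\mathcal{C}$ are positively correlated. Here $\mathcal{C}$ is the set of edges on open paths from $\mathcal{S}$. We apply this after discretizing time, and then let the mesh tend to zero.

The indicator of $E_{\rm o}$ is a decreasing function of $\mathcal{C}$. On $R$, paths ending in $\mathcal{T}$ avoid the vertices reached from $\mathcal{S}$, and the edges between the other vertices are unconditioned. Thus $\Prob(E_{\rm e}\mid\mathcal{C})$ is an increasing function of $\mathcal{C}$. The Harris--FKG inequality and the quoted theorem give, in turn,
\be
\Prob(E_{\rm o}\cap E_{\rm e})\le\Prob(E_{\rm o}\cap E_{\rm e}\mid R)\le\Prob(E_{\rm o}\mid R)\,\Prob(E_{\rm e}\mid R)\le4\prod_j\Prob(E_j).
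\ee
Summing over the windows, $q_T(J')\le4\prod_j[15Te^{-F(\sI_j')}]+me^{-Q^2}$. The last term can be absorbed, since $\sum_jF(\sI_j')\le Q$. $\square$

\subsection{Proof of Proposition 2}

On $[\gamma_0,\infty)$ the function $m_J$ has at most $N$ intervals of constancy. The last one is unbounded and has $m=0$. Apply Lemma 2 in each of those longer than $3c_1\ell$, with $\gamma$ and $\gamma'$ within distance $1$ of its ends. In the last one $\gamma'$ is arbitrary. Let $s_1<s_2<\dots$ be the resulting values of $\gamma+c_1\ell$.

Then $s_1\le\gamma_0+O(N\ell)$, and $s_{k+1}$ lies $O(N\ell)$ above the $k$th range of validity. The left sides of Eq.~(\ref{sums}) are nonincreasing in $s$, the right sides are $N$-Lipschitz, and the inequalities ``$\ge$'' persist. So Eq.~(\ref{sums}) holds on the whole {\it stage} $[s_k,s_{k+1}]$, with errors $O(N^2\ell)$. Within the same error, we raise any inner height below $s_{k+1}$ to that value.

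On a stage, $W_s(J)$ is then, up to $O(N^2\ell)$, the sum of the sequence
\be
[g_0-s]^+,\quad-(f_1-s),\quad g_1-s,\quad\dots,\quad-(f_m-s),\quad[g_m-s]^+.
\label{seq}
\ee
This sum has derivative $0$ or $\pm1$. Adding over at most $N$ stages proves Eq.~(\ref{lip}). In the same way, $U_s$ and $D_s$ change by at most $\mathcal{E}\le s$ when $s$ increases by $3$. Equations (\ref{gluep}) and (\ref{glueq}) then show that each of them is additive up to $O(s+A)$, where $A$ accounts for the link between $I$ and $J$. This proves Eq.~(\ref{add}).

For $J'\subset J$, take $s'=\max\{s,G(J)\}$ in Eq.~(\ref{lip}). Since $W_{s'}(J')\le\ln2$, we get $W_s(J')\le G(J)+O(s)$. Similarly $-W_s(J')\le F(J)+O(s)$.

For the converse, let $M(s)\ge0$ be the largest sum of a run of consecutive terms in (\ref{seq}), the empty run included. We claim
\be
M(s)+s\ge G(J)-O(N^4\ell).
\label{claim}
\ee
If $M(s)=0$, then $U_s(J)=O(N^2\ell)$, and Eq.~(\ref{UD}) gives the claim. This case occurs for large $s$. If $M(s)>0$, some optimal run begins and ends with positive terms, and its sum grows at unit speed as $s$ is lowered within the stage. So $M(s)+s$ cannot fall as $s$ is lowered through a range where $M>0$. It remains to show that at most $O(N^3\ell)$ is lost on passing, at $s=s_{k+1}$, from the upper stage to the lower one.

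Upper active sites are also lower active sites. Thus each lower barrier lies in an upper barrier or an upper cluster, and we assign it to that block. A lower cluster without upper active sites is assigned in the same way. It has $f_j\le s$, so its term vanishes. Any other lower cluster meets exactly one upper cluster, since it has $G<s_k$ and cannot contain an upper inner barrier. We assign it to that cluster. Its interval $\sI_j$ then lies in the corresponding upper interval $\sI$. The assignment preserves the order of the blocks.

Now evaluate Eq.~(\ref{sums}) at $s=s_{k+1}$ in both stages. Up to $O(N^2\ell)$, we find the following.
\begin{itemize}
\item From $U_s$ of an upper barrier: its term is the sum of the lower barrier terms assigned to it.
\item From $U_s$ of an upper cluster: the lower barrier terms assigned to it sum to zero.
\item From $D_s(\sI)$: the term of an upper cluster is the sum of the lower cluster terms assigned to it.
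\end{itemize}
Hence every upper run has the same sum as some lower run, up to $O(N^3\ell)$. This proves Eq.~(\ref{claim}). The same argument with the signs reversed shows that some run has sum at most $-F(J)+s+O(N^4\ell)$.

Finally, let $[x,y]$ be the union of the blocks in a run. By Eq.~(\ref{sums}), its barrier terms sum to $U_s([x,y])$, and its cluster terms sum to $-D_s(J')$, where $J'$ is the union of the corresponding $\sI_j$. The intervals $J'$ and $[x,y]$ differ by $O(1)$ pieces, each a single site or an interval without active sites. Such a piece has $D_s\le A+3$. By the approximate additivity of $D_s$, the sum of the run is $W_s([x,y])+O(s+A)$. This proves Eq.~(\ref{FG}). $\square$

\section{Brownian limit of the potential}
\label{brown}

Here we prove Proposition 1. We write $X_L\prec x_L$ if $\|X_L\|_k=O(L^\kappa x_L)$ for all $k$ and all $\kappa>0$. An event is {\it overwhelming} if it fails with probability $O(L^{-k})$ for all $k$. In the first two subsections, all constants are independent of $A$ and of the distribution of the rates.

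\subsection{Counting clusters}

Consider the statement
\be
H(\alpha):\qquad\min\{F([1,L]),G([1,L])\}\prec AL^\alpha.
\ee
By Eqs.~(\ref{bare}) and (\ref{UD}), $H(1)$ holds. Assume $H(\alpha)$ with $\frac12\le\alpha\le1$, and define $\theta$ by $1/\theta=1/\alpha+1/5$. Put $\Lambda=[1,L]$, $\gamma_0=AL^\theta/2$ and $d=L^{\theta/\alpha-\kappa}$, with $\kappa$ small.

By Markov's inequality, with overwhelming probability every subinterval of at most $d$ sites has $\min(F,G)\le\gamma_0/2$. On the other hand, three consecutive sites of a set realizing $m_\Lambda(\gamma_0)$ span an interval with $\min(F,G)\ge\gamma_0-O(\ell)$, by Eq.~(\ref{trap}). Since $\ell=O(A\ln L)$, this interval has more than $d$ sites when $L$ is large. We can therefore take $N=O(L/d)=O(L^{\theta/5+\kappa})$. Then $\mathcal{E}\le\gamma_0$ for large $L$, and Proposition 2 applies for all $s\ge AL^\theta$.

Define
\be
X(J)=W_{A|J|^\theta}(J),
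\ee
where $|J|$ is the number of sites. This variable depends only on the rates in $J$. With overwhelming probability, $X(J)=W_{AL^\theta}(J)+O(AL^\theta)$ for all $J\subset\Lambda$. For $|J|\le L^{\theta/2}$ this follows from Eq.~(\ref{bare}). For longer $J$, apply the preceding paragraph to $J$ itself and use Eq.~(\ref{lip}). Thus Eqs.~(\ref{add}) and (\ref{FG}) hold for $X$, uniformly on $\Lambda$, with errors $O(AL^\theta)$. Since all quantities are bounded by $Q$, the same error bound holds in every norm $\|\cdot\|_k$.

For a dyadic interval $I$ of $2^j$ sites with halves $I'$ and $I''$, the defect $X(I)-X(I')-X(I'')$ has norm $O(A2^{j\theta})$. The defects of disjoint intervals are independent. Summing their means shows that
\be
\overline{X([1,2^n])}=v\,2^n+O(A2^{n\theta})
\label{drift}
\ee
for some constant $v$. For the centered variables $\hat X=X-\overline X$, the Marcinkiewicz--Zygmund inequality gives
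\be
\Big\|\hat X([1,2^n])-\sum_{|I|=2^i}\hat X(I)\Big\|_k=O\Big(A\sum_{j=i+1}^n2^{(n-j)/2}\,2^{j\theta}\Big),
\label{MZ}
\ee
where $I$ runs over the dyadic subintervals of the given size. Take $i=0$, and write a general interval as a union of $O(\ln L)$ dyadic ones. We obtain
\be
\max_{J\subset\Lambda}\big|X(J)-v|J|\big|\prec AL^{\max(\theta,1/2)}.
\ee
By Eq.~(\ref{FG}), the same bound holds for $G(\Lambda)$ if $v\le0$, and for $F(\Lambda)$ if $v\ge0$. Hence $H(\alpha)$ implies $H(\max\{\theta,1/2\})$.

Five iterations lead from $H(1)$ to $H(1/2)$. One more gives all the above estimates with $\theta=5/11$, and we keep this value from now on. The defects are then of smaller order than $\sqrt L$.

\subsection{The variance}

Let $\sigma_{(i)}=2^{-i/2}\|\hat X([1,2^i])\|_2$. By Eq.~(\ref{MZ}), this sequence converges to a limit $\sigma=O(A)$, and
\be
|\sigma_{(i)}-\sigma|=O(A2^{-i/22}).
\label{sigma}
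\ee
For large $A$, choose $L=2^i$ of order $A^{1/10}$. Apply Proposition 2 with $\gamma_0=0$ and $N=L+1$, which is allowed in every environment. Then $\mathcal{E}=O(L^4\ell)\le AL^\theta$. Equation (\ref{lip}), together with Eq.~(\ref{bare}) at $s=\mathcal{E}$, gives
\be
X([1,L])=\sum_{x=1}^L\ln\frac{\mu_x}{\lambda_x}+O(AL^\theta+L^5\ell).
\ee
With Eq.~(\ref{sigma}), we get $|\sigma-\sigma_0|=O(A^{1-1/220})=O(A^{0.996})$. For bounded $A$ this estimate is trivial.

\subsection{Coupling to Brownian motion}

Constants may now depend on $A$. Let $L=2^n$ and $i=\lfloor n/2\rfloor$, and divide $(L,2L]$ into blocks of $2^i$ sites. For $0\le x\le L$, decompose $(L,L+x]$ into dyadic intervals and apply Eqs.~(\ref{drift}) and (\ref{MZ}). Uniformly in $x$, the difference $X((L,L+x])-vx$ equals the sum of $\hat X$ over the first $j=\lfloor x/2^i\rfloor$ blocks, up to an error $\prec L^{1/2-1/44}$.

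The block variables are independent and identically distributed, with variance $\sigma_{(i)}^22^i$ and norms $O(2^{i/2})$. By Skorokhod's embedding \cite{hh}, their partial sums are the values of a Brownian motion at times $\tau_j$. The increments of $\tau_j$ are independent, with mean $\sigma_{(i)}^22^i$ and norms $O(2^i)$. By Eq.~(\ref{sigma}),
\be
\max_x|\tau_j-\sigma^2x|\prec L^{3/4}+L^{1-1/44}.
\ee
By the Brownian modulus of continuity, replacing $\tau_j$ by $\sigma^2x$ causes an error $\prec L^{1/2-1/88}$.

Different values of $n$, and the two half-lines, involve independent rates. We can therefore concatenate the Brownian pieces into one two-sided motion $\sigma B$. Approximate additivity gives
\be
\max_{-L\le x\le y\le L}\big|X([x,y])-V(y)+V(x)\big|\prec L^{1/2-1/88}.
\ee
Together with Eq.~(\ref{FG}) for $X$, this proves Eq.~(\ref{potential}).

\subsection{The critical point}

Suppose $v>0$. For large $L$ we have $F([-L,L])\le L^{2/3}$, while $G([0,L])$ and $G([-L,0])$ exceed $vL/2$. Take $t=\exp(L^{3/4})$. By Eq.~(\ref{basic}), the probability of leaving $[-L,L]$ or of surviving inside it up to time $t$ tends to zero. The process dies out.

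Suppose $v<0$. Put $J_k=[2^k,2^{k+1})$ and $t_k=\exp(2^{3k/4})$. For large $k$, $F(J_k)\ge|v|2^{k-1}$ and $G(J_k\cup J_{k+1})\le2^{2k/3}$. By Eq.~(\ref{basic}) and the Borel--Cantelli lemma, for all large $k$ there is a vertical crossing of $J_k$ during $[0,t_{k+1}]$. There is also a left-to-right crossing of $J_k\cup J_{k+1}$ during $[t_k,t_{k+1}]$, which leads from the $k$th vertical crossing to the next one. So there is an infinite path, and the process can survive.

Now multiply the $\lambda_x$ of a critical model by $r$ close to $1$, and halve all rates to keep them below $1$. Halving does not change $v=\lim_L[G([0,L])-F([0,L])]/L$. By Eq.~(\ref{drift}), $v(r)$ is a uniform limit of continuous functions. The two preceding paragraphs give $v(r)\le0$ for $r>1$ and $v(r)\ge0$ for $r<1$. Hence $v(1)=0$, and Proposition 1 is proved. $\square$

\section{Moments of the decay exponent}
\label{moments}

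Let $v=0$ and $\sigma>0$, and let $n_\Gamma$ be the least $n$ with $F([0,n])>\Gamma$. The interval $[0,n_\Gamma]$ contains a $\Gamma$-active site. Reaching it from $0$ by Eq.~(\ref{hit}) with $u=1$, we find, on either lattice,
\be
0\le K(\Gamma)\le G([0,n_\Gamma])+O[\ln(n_\Gamma+2)].
\ee
By Eq.~(\ref{potential}), for large $\Gamma$, a block of $\lceil\Gamma^2\rceil$ sites has $F>\Gamma$ with probability bounded away from zero. Disjoint blocks are independent, so $n_\Gamma/\Gamma^2$ has an exponential tail, uniformly in $\Gamma$. Equation (\ref{potential}) also gives $\|G([0,n])\|_k=O(\sqrt n)$. Split according to the integer part of $n_\Gamma/\Gamma^2$ and apply the Cauchy--Schwarz inequality. This yields $\|K(\Gamma)\|_k=O(\Gamma)$ for every $k$. All powers of $\delta(t)$ are thus uniformly integrable for large $t$, and their averages converge.

\end{document}
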